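\documentclass[10pt,reqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,bbm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ii}{\mathbbm{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}

\title{\Large\textbf{The cost of approximately extending quantum operations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
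Heinosaari, Jivulescu, Reeb and Wolf showed that a Hermiticity-preserving completely positive map on a Hermitian subspace of the $d\times d$ matrices can be approximated to any accuracy $\epsilon$ by completely positive maps on the full algebra, even when no exact extension exists. In that case the least norm of an approximating map diverges like $\epsilon^{-\alpha}$, and we ask which exponents $\alpha$ are possible. For scalar outputs we obtain the complete list: $\alpha$ occurs if and only if it is a ratio $p/q$ of positive integers whose sum is even and at most $2^{d-1}$. For $d'$-dimensional outputs the same condition is necessary with the bound $2^{(d-1)d'}$, which for $d\geq3$ cannot be lowered below $2^{(d-2)d'+1}$. The worst exponent on a given subspace does not depend on $d'$, and we classify its values as well. This also determines all optimal H\"older exponents in error bounds for linear matrix inequalities of a given size. The proofs rest on a structure theorem: the almost positive elements of any subspace are governed by pure powers in a fixed basis, and every intermediate power is the geometric mean of two others.
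\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about the price of approximating a partially given quantum operation that cannot be extended exactly.

Suppose that a device should transform $N$ given observables $X_i\in\cM_d$ into given observables $Y_i\in\cM_{d'}$. If consistent with linearity, these data define a Hermiticity-preserving map $T$ on the subspace $\cS={\rm span}\{X_i\}_i$. The main theorem of Heinosaari, Jivulescu, Reeb and Wolf \cite[Theorem 2]{HJRW} says that $T$ is completely positive on $\cS$ exactly if, for every $\epsilon>0$, some completely positive map $\Phi:\cM_d\to\cM_{d'}$ satisfies
\begin{equation}\label{eq:approx}
\|\Phi(X)-T(X)\|\,\leq\,\epsilon\|X\|\qquad\forall X\in\cS~.
\end{equation}
They also found that $\epsilon=0$ may be impossible, and that the norms of the approximating maps then tend to infinity \cite[Example 2, Theorem 3]{HJRW}. The norm matters physically: $\Phi$ has to be divided by it to become a quantum operation, so a large norm means a small probability of success.

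Let $R_T(\epsilon)$ be the least norm compatible with (\ref{eq:approx}). General principles give $R_T(\epsilon)\sim c\,\epsilon^{-\alpha}$ with a rational \emph{cost exponent} $\alpha$, but they do not tell which rational numbers occur. We address two questions:
\begin{itemize}
\item[{\it(Q1)}] Which cost exponents are possible in given dimensions?
\item[{\it(Q2)}] Which exponents are possible for the most expensive map on a given subspace, if the output dimension is unrestricted?
\end{itemize}
Our main result (Theorem \ref{th:main}) is that a nonzero exponent $\alpha=p/q$, in lowest terms, obeys
\[
\lcm(2,p+q)\leq2^{(d-1)d'},\qquad p+q\leq2^{Nd'^2-1},\qquad p/q\leq2^{\min\{d,N\}-1}-1~,
\]
and that for $d'=1$ every fraction allowed by these inequalities occurs. For instance, a non-extendible positive functional on a subspace of $\cM_3$ costs $\epsilon^{-1/3}$, $\epsilon^{-1}$ or $\epsilon^{-3}$, and no other rate is possible. For $d'>1$ we do not obtain the exact list in {\it(Q1)}, but we show that the first inequality is nearly optimal and the third is optimal. Question {\it(Q2)} is answered completely (Theorem \ref{th:subspace}).

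Exact extensions are provided by Arveson's theorem \cite{Arv} and its version for subspaces spanned by positive operators \cite{Jen}; see \cite{CKKP} for recent results on non-unital spaces. Approximable but non-extendible maps correspond to weakly infeasible semidefinite programs, whose qualitative structure is well understood \cite{LMT,Pat17,PT22}. The closest quantitative result is Sturm's error bound \cite{Stu}: a bounded matrix that violates a feasible linear matrix inequality of size $d$ by $\delta$ lies within $O(\delta^{1/2^k})$ of the solution set, where $k\leq d-1$ is the singularity degree. Sturm also gave an example attaining $1/2^{d-1}$. By duality, the extreme value $2^{d-1}-1$ above is essentially his, and we do not claim it as new. Later work has given lower bounds on the error and estimates for eigenvalues along central paths \cite{SWW}, explicit constants \cite{NLL}, and normal forms for degenerate instances \cite{Pat26}. Non-dyadic exponents appear in the bounds of Pataki and Touzov on the size of solutions \cite{PT21}. Puiseux expansions of central paths are studied in \cite{BM21,BM23,MST}, where the ramification is controlled by general elimination theory. To our knowledge, neither the set of exponents that actually occur nor the structure theorem from which we derive it has been found before.

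The combinatorial objects behind the answer are Reznick's mediated sets \cite{Rez}. Wang \cite{Wan} determined their minimal size on the line, in connection with systems of inequalities $x_ix_j\geq x_k^2$. Such systems are special linear matrix inequalities, and our examples are modelled on them. The new step is the converse: \emph{every} subspace of matrices gives rise to a mediated set.

\medskip

Section \ref{sec:basic} fixes notation and collects known facts. In Section \ref{sec:almost} we express the cost through the almost positive elements of a subspace and prove the structure theorem for them (Theorem \ref{th:structure}). Section \ref{sec:cost} derives the restrictions on the exponent, constructs matching examples, and combines both into Theorem \ref{th:main}. Section \ref{sec:variations} treats large output dimensions, question {\it(Q2)}, and error bounds.

\section{Basic notions and preliminary facts}\label{sec:basic}

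All dimensions are finite. Throughout, $\cS=\cS^\dagger\subseteq\cM_d$ is a Hermitian subspace and $\cS_h$ is the real space of its Hermitian elements. We use the operator norm for matrices and the induced norm for maps. ``Positive'' means positive semidefinite. For positive numbers or matrices depending on a small parameter, $u\asymp v$ means that $c^{-1}v\leq u\leq cv$ for all sufficiently small positive values of the parameter. Constants $c>0$ never depend on that parameter and may change from line to line.

\subsection{Complete positivity}

A linear map $T:\cS\to\cM_{d'}$ is \emph{completely positive} if $(T\otimes{\rm id}_n)(B)\geq0$ for all $n$ and all positive $B\in\cS\otimes\cM_n$. We call $T$ \emph{admissible} if it is completely positive and Hermiticity-preserving, and \emph{extendible} if it has a completely positive extension to $\cM_d$. With $\ket\Omega=\sum_{i=1}^{d'}\ket{ii}$, put
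\[
\tau_T(B)\,:=\,\bra\Omega(T\otimes{\rm id}_{d'})(B)\ket\Omega~,\qquad B\in\cS\otimes\cM_{d'}~.
\]
Since $\bra iT(X)\ket j=\tau_T(X\otimes\ket i\bra j)$, the assignment $T\mapsto\tau_T$ is a real-linear bijection between Hermiticity-preserving maps and real functionals on $(\cS\otimes\cM_{d'})_h$. We use three known results, for Hermiticity-preserving $T$:
\begin{itemize}
\item[(F1)] $T$ is completely positive iff $\tau_T(B)\geq0$ for all positive $B\in\cS\otimes\cM_{d'}$ \cite[Theorem 1]{HJRW}. For $d'=1$ this is just positivity.
\item[(F2)] $T$ is completely positive iff (\ref{eq:approx}) has a completely positive solution $\Phi$ for each $\epsilon>0$ \cite[Theorem 2]{HJRW}.
\item[(F3)] If $\cS$ is spanned by positive matrices, in particular if it contains a strictly positive one, then every admissible map on $\cS$ is extendible (\cite{Arv}, \cite[Theorem 3]{Jen}, \cite[Corollary 1]{HJRW}).
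\end{itemize}
By (F1), the completely positive maps $\Phi$ on all of $\cM_d$ are those with $\tau_\Phi(B)=\tr[CB]$ for some $C\geq0$. They satisfy $\|\Phi\|=\|\Phi(\ii)\|$ and $\tr C=\tr\Phi(\ii)$, so $\|\Phi\|\leq\tr C\leq d'\|\Phi\|$.

\subsection{The cost exponent}

\begin{definition}[Cost of approximation]
For admissible $T:\cS\to\cM_{d'}$ and $\epsilon>0$, let
\[
R_T(\epsilon)\,:=\,\min\big\{\|\Phi\|~\big|~\Phi:\cM_d\to\cM_{d'}\text{ completely positive},~\|\Phi|_\cS-T\|\leq\epsilon\big\}~.
\]
\end{definition}

The minimum exists by (F2) and compactness. In the Schr\"odinger picture one would minimize $\|\Phi^*(\ii)\|$ instead, which changes the cost only by factors depending on $d$ and $d'$.

We need two standard facts from real algebraic geometry \cite{BPR}. A function defined by a first-order formula in polynomial inequalities is semialgebraic. A semialgebraic function of $\delta\in(0,1]$ is given, for small $\delta$, by a convergent Puiseux series $\sum_{k\geq k_0}c_k\delta^{k/M}$; in particular, it has a limit at $0$ if it is bounded.

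The function $R_T$ is semialgebraic and non-increasing, and $R_T(\epsilon)\geq\|T\|-\epsilon$. For $T\neq0$ there are therefore $c>0$ and a rational number $\alpha(T)\geq0$ with
\begin{equation}\label{eq:alpha}
R_T(\epsilon)\,=\,c\,\epsilon^{-\alpha(T)}\,(1+o(1))\qquad(\epsilon\to0)~.
\end{equation}
We set $\alpha(0):=0$. By compactness, $\alpha(T)=0$ iff $T$ is extendible. Multiplying $T$ by a positive number does not change $\alpha(T)$.

\subsection{Mediated sets}

\begin{definition}[Mediated set, cf.~\cite{Rez}]
A finite set $A$ with $\{0,1\}\subseteq A\subset[0,1]$ is \emph{mediated} if each $a\in A\cap(0,1)$ is the midpoint of two distinct elements of $A$.
\end{definition}

\begin{lemma}[Size of mediated sets; Wang \cite{Wan}]\label{lem:mediated}
\mbox{}
\begin{itemize}
\item[(a)] The elements of a mediated set $A$ are rational and have a common denominator that is at most $2^{|A|-2}$.
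\item[(b)] Every fraction in $[0,1]$ with denominator at most $2^m$ lies in a mediated set with at most $m+2$ elements.
\end{itemize}
\end{lemma}

A proof is included in Appendix \ref{app:mediated}.

\section{Almost positive elements of a subspace}\label{sec:almost}

For a real subspace $\cL$ of Hermitian matrices and $\delta\in(0,1]$, define the compact convex set
\[
\cK_\delta(\cL)\,:=\,\{B\in\cL~|~-\delta\ii\leq B\leq\ii\}~.
\]
For an admissible map, $\tau_T$ is nonnegative on positive elements. The cost measures how negative it can be on almost positive ones:

\begin{proposition}[Dual form of the cost exponent]\label{prop:dual}
Let $T:\cS\to\cM_{d'}$ be admissible, $\cL:=(\cS\otimes\cM_{d'})_h$ and $h_T(\delta):=\max\{-\tau_T(B)\,|\,B\in\cK_\delta(\cL)\}$. Then
\[
h_T(\delta)+\delta\,\asymp\,\delta^{\gamma(T)}~,\qquad\text{where}\quad\gamma(T):=\frac1{1+\alpha(T)}~.
\]
\end{proposition}

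\begin{proof}
As $h_T\geq0$ is semialgebraic, $h_T(\delta)+\delta\asymp\delta^\gamma$ for some $\gamma\leq1$. It thus suffices to show, for every $\beta\geq0$, that $R_T(\epsilon)=O(\epsilon^{-\beta})$ iff $h_T(\delta)=O(\delta^{1/(1+\beta)})$.

If $\Phi$ attains $R_T(\epsilon)$ and $B\in\cK_\delta(\cL)$, then
\[
-\tau_T(B)\,\leq\,-\tau_\Phi(B)+c\epsilon\,\leq\,\delta d'R_T(\epsilon)+c\epsilon~.
\]
The choice $\epsilon=\delta^{1/(1+\beta)}$ proves one implication.

For the other, $B=0$ is strictly feasible in the semidefinite program defining $h_T(\delta)$. Strong duality \cite{BV} gives
\[
h_T(\delta)\,=\,\min\big\{\delta\tr C+\tr E~\big|~C,E\geq0,~~\tr[(C-E)B]=\tau_T(B)~~\forall B\in\cL\big\}~.
\]
For an optimal pair, the completely positive map with $\tau_\Phi=\tr[C\,\cdot\,]$ has $\|\Phi\|\leq h_T(\delta)/\delta$ and $\|\Phi|_\cS-T\|\leq c\tr E\leq c\,h_T(\delta)$. Taking for $\delta$ a small fixed multiple of $\epsilon^{1+\beta}$ completes the proof.
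\end{proof}

We will describe $\cK_\delta(\cL)$ by a single positive matrix $U_\delta$. Its eigenvectors move with $\delta$, and for a general semialgebraic family this motion cannot be neglected, because the eigenvalues have different orders of magnitude. The next lemma shows that it can be neglected for a family that is monotone up to a constant.

\begin{lemma}[Pure powers in a fixed basis]\label{lem:fixed}
Let $U_\delta$, $\delta\in(0,1]$, be a semialgebraic family of Hermitian $n\times n$ matrices. Assume that, for some $\kappa\geq1$,
\[
\kappa^{-1}\delta\ii\leq U_\delta\leq\kappa\ii\qquad\text{and}\qquad U_{\delta'}\leq\kappa U_\delta\quad\text{whenever }\delta'\leq\delta~.
\]
Then there are a finite set $A\subset[0,1]\cap\mathbb Q$ and nonzero orthogonal projections $\Pi_a$, independent of $\delta$ and with $\sum_{a\in A}\Pi_a=\ii$, such that $U_\delta\asymp\sum_{a\in A}\delta^a\Pi_a$. A projection that commutes with all $U_\delta$ commutes with all $\Pi_a$.
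\end{lemma}

\begin{proof}
The square root of $U_\delta$ is semialgebraic and bounded. So for some integer $M\geq1$ and small $t>0$ there is a convergent expansion
\[
G(t)\,:=\,(U_{t^M})^{1/2}\,=\,\sum_{k\geq0}t^kG_k
\]
with Hermitian $G_k$. Let $\widetilde G(t):=\sum_{k=0}^Mt^kG_k$. For $0<s\leq t$ we have $\|G(s)-\widetilde G(s)\|\leq ct^{M+1}$, whereas $\|G(t)v\|\geq\kappa^{-1/2}t^{M/2}\|v\|$ for every vector $v$. Hence $\|(G(s)-\widetilde G(s))v\|\leq\frac12\|G(t)v\|$ for all $v$ once $t$ is small. The monotonicity assumption gives $\|G(s)v\|\leq\sqrt\kappa\,\|G(t)v\|$. Together,
\[
\tfrac12\|G(t)v\|\,\leq\,\sup_{0<x\leq1}\|\widetilde G(xt)v\|\,\leq\,(\sqrt\kappa+\tfrac12)\,\|G(t)v\|~.
\]
Now $x\mapsto\widetilde G(xt)v$ is a $\C^n$-valued polynomial of degree at most $M$ with coefficients $t^kG_kv$. On the finite-dimensional space of such polynomials, the supremum norm is equivalent to the Euclidean norm of the coefficients. The constants in this equivalence depend neither on $t$ nor on $v$, so
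\[
U_{t^M}\,\asymp\,\sum_{k=0}^Mt^{2k}G_k^2~.
\]

Let $Q_k$ be the support projection of $G_0^2+\dots+G_k^2$, and $Q_{-1}:=0$. These projections increase with $k$, and $G_0^2+\dots+G_k^2$ lies between two positive multiples of $Q_k$. For $t\leq1/2$ and any positive matrices $Z_k$,
\[
\sum_{k=0}^Mt^{2k}Z_k\,\leq\,\sum_{k=0}^Mt^{2k}(Z_0+\dots+Z_k)\,\leq\,2\sum_{k=0}^Mt^{2k}Z_k~.
\]
Applying this to $Z_k=G_k^2$ and to $Z_k=Q_k-Q_{k-1}$ yields $U_\delta\asymp\sum_{k=0}^M\delta^{2k/M}(Q_k-Q_{k-1})$. We let $\Pi_{2k/M}:=Q_k-Q_{k-1}$ whenever this is nonzero. The bound $U_\delta\geq\kappa^{-1}\delta\ii$ forces $Q_M=\ii$ and excludes exponents above $1$. Finally, a projection commuting with all $U_\delta$ commutes with all $G_k$, and hence with all $Q_k$.
\end{proof}

\begin{theorem}[Structure of almost positive elements]\label{th:structure}
Let $\cL$ be a real subspace of the Hermitian $n\times n$ matrices. There are a finite set $A\subset[0,1]$, nonzero orthogonal projections $\Pi_a$ with $\sum_{a\in A}\Pi_a=\ii$, and matrices $B_\delta\in\cK_\delta(\cL)$ such that $D_\delta:=\sum_{a\in A}\delta^a\Pi_a$ satisfies, for small $\delta$,
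\begin{equation}\label{eq:structure}
B+\delta\ii\,\leq\,cD_\delta\quad\forall B\in\cK_\delta(\cL)~,\qquad B_\delta+\delta\ii\,\geq\,c^{-1}D_\delta~.
\end{equation}
Moreover:
\begin{itemize}
\item[(a)] A projection that commutes with all elements of $\cL$ commutes with all $\Pi_a$.
\item[(b)] $|A\setminus\{1\}|\leq\dim\cL$.
\item[(c)] For each $a\in A\cap(0,1)$ there are $b\neq b'$ in $A$ with $a=(b+b')/2$ and $\Pi_b\cL\Pi_{b'}\neq\{0\}$.
\end{itemize}
\end{theorem}

\begin{proof}
We start from the analytic center, a standard tool of interior point methods \cite{BV}; a closely related path is used in \cite{SWW}. The function $\log\det(B+\delta\ii)+\log\det(\ii-B)$ is strictly concave on the nonempty bounded set $\{B\in\cL\,|\,-\delta\ii<B<\ii\}$ and tends to $-\infty$ at its relative boundary. Its unique maximizer $B_\delta$ also maximizes the product of the two determinants, and so is semialgebraic in $\delta$. With $U_\delta:=B_\delta+\delta\ii$ and $V_\delta:=\ii-B_\delta$, stationarity reads
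\begin{equation}\label{eq:stationary}
\tr[(U_\delta^{-1}-V_\delta^{-1})B]\,=\,0\qquad\forall B\in\cL~.
\end{equation}
For $B\in\cK_\delta(\cL)$, applying (\ref{eq:stationary}) to $B-B_\delta$ gives
\[
\tr[U_\delta^{-1}(B+\delta\ii)]+\tr[V_\delta^{-1}(\ii-B)]\,=\,2n~.
\]
The positive matrices $U_\delta^{-1/2}(B+\delta\ii)U_\delta^{-1/2}$ and $V_\delta^{-1/2}(\ii-B)V_\delta^{-1/2}$ thus have trace at most $2n$, whence
\begin{equation}\label{eq:dominate}
B+\delta\ii\,\leq\,2nU_\delta~,\qquad\ii-B\,\leq\,2nV_\delta~.
\end{equation}
The choice $B=0$ gives $U_\delta\geq\delta\ii/2n$ and $V_\delta\geq\ii/2n$. The choice $B=B_{\delta'}$ with $\delta'\leq\delta$ gives $U_{\delta'}\leq2nU_\delta$. Also $U_\delta\leq2\ii$. So Lemma \ref{lem:fixed} applies with $\kappa=2n$, and together with (\ref{eq:dominate}) it proves (\ref{eq:structure}) and {\it(a)}.

Next we rescale by $D_\delta$ and pass to the limit. The semialgebraic family $D_\delta^{-1/2}U_\delta D_\delta^{-1/2}\asymp\ii$ converges to a strictly positive matrix $W$, and the bounded family $V_\delta^{-1}$ converges to some $Z$. With the convention $\Pi_a=0$ for $a\notin A$, it follows that
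\begin{align*}
X_\delta&:=D_\delta^{-1/2}B_\delta D_\delta^{-1/2}~\longrightarrow~X:=W-\Pi_1~,\\
Y_\delta&:=D_\delta^{1/2}(U_\delta^{-1}-V_\delta^{-1})D_\delta^{1/2}~\longrightarrow~Y:=W^{-1}-\Pi_0Z\Pi_0~.
\end{align*}
By compactness of the Grassmannian, the subspaces $\cL_\delta:=D_\delta^{-1/2}\cL D_\delta^{-1/2}$ converge along some sequence $\delta\to0$ to a subspace $\cL_0$ with $\dim\cL_0=\dim\cL$. By (\ref{eq:stationary}), $Y_\delta$ is orthogonal to $\cL_\delta$, and so $Y$ is orthogonal to $\cL_0$.

As the projections $\Pi_a$ do not depend on $\delta$, we have $D_{s\delta}=D_sD_\delta$. For every fixed $s\in(0,1]$, therefore,
\[
D_s^{1/2}X_{s\delta}D_s^{1/2}\,=\,D_\delta^{-1/2}B_{s\delta}D_\delta^{-1/2}\,\in\,\cL_\delta~.
\]
In the limit we obtain
\[
D_s^{1/2}XD_s^{1/2}\,=\,\sum_as^aX^{(a)}\,\in\,\cL_0~,\qquad\text{where}\quad X^{(a)}:=\sum_{b+b'=2a}\Pi_bX\Pi_{b'}
\]
and $a$ runs over $(A+A)/2$. The functions $s\mapsto s^a$ are linearly independent, so each $X^{(a)}$ belongs to $\cL_0$.

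For $a\in A\setminus\{1\}$ the matrix $X^{(a)}$ has the nonzero block $\Pi_aW\Pi_a$. Different $X^{(a)}$ occupy disjoint sets of blocks, so these matrices are linearly independent. This proves {\it(b)}. For $a\in A\cap(0,1)$ we have
\[
0\,=\,\tr[X^{(a)}Y]\,=\,\tr\big[(\Pi_aW\Pi_a)(\Pi_aW^{-1}\Pi_a)\big]+\sum_{b+b'=2a,~b\neq b'}\tr[\Pi_bX\Pi_{b'}Y]~.
\]
The first term on the right is strictly positive. Hence $\Pi_bX\Pi_{b'}\neq0$ for some pair in the sum, and then $\Pi_bB_\delta\Pi_{b'}\neq0$ for small $\delta$. This proves {\it(c)}.
\end{proof}

\section{Cost of approximative extensions}\label{sec:cost}

\subsection{From maps to mediated sets}

To make $\gamma(T)$ one of the exponents in Theorem \ref{th:structure}, we append $-\tau_T$ as an extra diagonal entry.

\begin{proposition}[The mediated set of a map]\label{prop:necessary}
Let $T:\cS\to\cM_{d'}$ be admissible but not extendible, and let $\gamma:=\gamma(T)\in(0,1)$. Then $\gamma$ is the midpoint of two distinct elements of a mediated set $A_0$ with
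\[
|A_0|\,\leq\,(d-1)d'+1~,\qquad|A_0\cup\{\gamma\}|\,\leq\,d'^2\dim\cS+1~.
\]
\end{proposition}

\begin{proof}
Let $\cL:=(\cS\otimes\cM_{d'})_h$ and rescale $T$ so that $|\tau_T(B)|\leq\|B\|$ on $\cL$. We apply Theorem \ref{th:structure} to
\[
\cL'\,:=\,\{B\oplus(-\tau_T(B))~|~B\in\cL\}~,
\]
acting on $(\C^d\otimes\C^{d'})\oplus\C\ket e$. The element belonging to $B$ lies in $\cK_\delta(\cL')$ iff $B\in\cK_\delta(\cL)$ and $\tau_T(B)\leq\delta$. As $h_T\geq0$, the maximum of the last diagonal entry over $\cK_\delta(\cL')$ is $h_T(\delta)$. By part {\it(a)} of the theorem, $\ket e$ lies in the range of a single $\Pi_a$. Then (\ref{eq:structure}) gives $h_T(\delta)+\delta\asymp\delta^a$, so $a=\gamma$ by Proposition \ref{prop:dual}.

Let $A_0$ consist of those $a\in A$ for which $\Pi_a$ does not vanish on $\C^d\otimes\C^{d'}$. Then $A=A_0\cup\{\gamma\}$, and part {\it(b)} gives the second bound. If $\gamma\notin A_0$, then $\Pi_\gamma=\ket e\bra e$ commutes with $\cL'$, so $\gamma$ cannot be one of the numbers $b,b'$ in part {\it(c)}. In any case, each element of $A\cap(0,1)$ is thus the midpoint of two distinct elements of $A_0$. This applies to $\gamma$, so $|A_0|\geq2$. The smallest and the largest element of $A_0$ are not such midpoints, and must therefore be $0$ and $1$. Hence $A_0$ is mediated.

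By (F3), $\cS$ contains no strictly positive matrix. Separating $\cS_h$ from the open cone of such matrices gives a nonzero $Z\geq0$ orthogonal to $\cS$. Then $Z':=(Z\otimes\ii)\oplus0$ is orthogonal to $\cL'$, and (\ref{eq:structure}) implies
\[
\sum_{a\in A}\delta^a\tr[Z'\Pi_a]\,\leq\,c\tr[Z'(B_\delta+\delta\ii)]\,=\,c\,\delta\tr Z'~.
\]
So $\tr[Z'\Pi_a]=0$ for $a<1$, and the range of $Z'$ lies in that of $\Pi_1$. The exponent $1$ thus takes up at least $d'$ of the $dd'$ dimensions of $\C^d\otimes\C^{d'}$, which gives the first bound.
\end{proof}

\subsection{A bound independent of the output dimension}

\begin{proposition}[Functionals are the most expensive maps]\label{prop:uniform}
Let $\cS_0$ be the span of the positive elements of $\cS$. Let $X_1,\dots,X_k$ be Hermitian matrices forming a basis of a complement of $\cS_0$ in $\cS$, and let $f_1,\dots,f_k$ be the corresponding coordinate functionals, which vanish on $\cS_0$. The functionals $\pm f_j$ are admissible. Put
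\[
\alpha(\cS)\,:=\,\max_{j,\pm}\alpha(\pm f_j)\qquad(\alpha(\cS):=0\text{ if }k=0)~.
\]
There is a constant $c_\cS$ such that, for all $d'$ and all admissible $T:\cS\to\cM_{d'}$ with $\|T\|\leq1$,
\[
R_T(\epsilon)\,\leq\,c_\cS\,\epsilon^{-\alpha(\cS)}\qquad\forall\epsilon\in(0,1]~.
\]
In particular, $\alpha(\cS)$ is the largest cost exponent of any admissible map on $\cS$.
\end{proposition}

\begin{proof}
The $\pm f_j$ are real on $\cS_h$ and vanish on positive elements, so they are admissible by (F1). Let $\rho$ be the sum of a basis of $\cS_0$ consisting of positive matrices, and let $P$ be its support projection (both are $0$ if $\cS_0=\{0\}$). Then $X=PXP$ on $\cS_0$, and $P\leq\lambda\rho$ for some $\lambda>0$. By (F3), $T|_{\cS_0}$ has a completely positive extension $\Phi'$. The map $\Phi_0:=\Phi'(P\,\cdot\,P)$ is another one, and
\[
\|\Phi_0\|\,=\,\|\Phi'(P)\|\,\leq\,\lambda\|T(\rho)\|\,\leq\,\lambda\|\rho\|~.
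\]
The Hermitian matrices $Y_j:=T(X_j)-\Phi_0(X_j)$ therefore satisfy $2\sum_j\|Y_j\|\leq y$ for a constant $y\geq1$ independent of $T$ and $d'$. Split them into positive and negative parts, $Y_j=Y_j^+-Y_j^-$. On $\cS$,
\[
T\,=\,\Phi_0+\sum_j\big(f_j(\cdot)\,Y_j^++(-f_j)(\cdot)\,Y_j^-\big)~.
\]
Replace each $\pm f_j$ by a positive functional on $\cM_d$ that approximates it within $\epsilon/y$ and has norm $R_{\pm f_j}(\epsilon/y)\leq c\,\epsilon^{-\alpha(\cS)}$. The resulting map is completely positive, approximates $T$ within $\epsilon$, and has norm at most $\lambda\|\rho\|+cy\,\epsilon^{-\alpha(\cS)}$.
\end{proof}

\subsection{From mediated sets to maps}

In the following construction each midpoint relation becomes a $2\times2$ minor, as in \cite{Wan}. All these minors are placed in one matrix with a single row for each element of the mediated set.

\begin{proposition}[Realization of exponents]\label{prop:realize}
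Let $\gamma$ be the midpoint of two distinct elements of a mediated set $A$, and let $I:=(A\cup\{\gamma\})\cap(0,1)$. There is a subspace $\cS\subseteq\cM_{|A|}$ of dimension $|I|+1$, spanned by real symmetric matrices, with the following properties. For each $a\in I$ it carries an admissible functional with cost exponent $1/a-1$, and $\alpha(\cS)=1/\min I-1$.
\end{proposition}

\begin{proof}
Label an orthonormal basis by $A$ and put $\kappa:=1/|A|$. For each $a\in I$ choose $a^-<a^+$ in $A$ with midpoint $a$. Define $X_0:=\ket0\bra0$ and, for $a\in I$,
\[
X_a\,:=\,\ket a\bra a+\kappa\big(\ket{a^-}\bra{a^+}+\ket{a^+}\bra{a^-}\big)~,
\]
where the first term is omitted if $a=\gamma\notin A$. Different $a$ have different pairs $(a^-,a^+)$, so these matrices are linearly independent. Let $\cS$ be their span, and write its elements as $X=x_0X_0+\sum_{a\in I}x_aX_a$.

We first show that $|x_a|\leq c\delta^a$ for $X\in\cK_\delta(\cS_h)$ and $a\in I$. For $a\in A$ put
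\[
z_a\,:=\,\log\max\{1,\,\delta^{-a}\bra a(X+\delta\ii)\ket a\}~,
\]
so that $z_0\leq\log2$ and $z_1=0$. The principal minor of $X+\delta\ii$ at $(a^-,a^+)$ gives
\begin{equation}\label{eq:minor}
\kappa|x_a|\,\leq\,\delta^a\exp\big((z_{a^-}+z_{a^+})/2\big)\qquad(a\in I)~.
\end{equation}
For $a\in A\cap(0,1)$ we have $\bra aX\ket a=x_a$, and hence $z_a\leq\log(2/\kappa)+(z_{a^-}+z_{a^+})/2$. Fix $\lambda$ with $\lambda(a^+-a^-)^2/4>\log(2/\kappa)$ for all $a\in I$. Then $w_a:=z_a+\lambda a^2$ satisfies $w_a<(w_{a^-}+w_{a^+})/2$ on $A\cap(0,1)$, so it is maximal at $0$ or $1$. Thus $z_a\leq\log2+\lambda$ for all $a\in A$, and (\ref{eq:minor}) proves the claim.

Letting $\delta\to0$ shows that all $x_a$ with $a\in I$ vanish on positive elements. So $\cS_0=\C X_0$, and the $\pm x_a$ are admissible functionals.

For the opposite bound take $B:=X_0+\sum_{a\in I}\delta^aX_a$ and $D:=\sum_{a\in A}\delta^a\ket a\bra a$. Then
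\[
B+\delta\ket1\bra1\,=\,D^{1/2}(\ii+\kappa J)D^{1/2}
\]
for a symmetric matrix $J$ with entries in $\{0,1\}$. As $\|\kappa J\|\leq1$, the right side lies between $0$ and $2\ii$. So $B/2\in\cK_\delta(\cS_h)$, and this element has $x_a=\delta^a/2$. Proposition \ref{prop:dual} now gives $\alpha(x_a)\leq\alpha(-x_a)=1/a-1$, and Proposition \ref{prop:uniform} gives the value of $\alpha(\cS)$.
\end{proof}

Embedding $\cS$ as a corner of a larger matrix algebra changes neither its positive elements nor the sets $\cK_\delta$. It therefore preserves all cost exponents.

\subsection{The possible exponents}

We can now prove our main result.

\begin{theorem}[Cost exponents of completely positive maps]\label{th:main}
Let $d,d',N\geq1$.
\begin{itemize}
\item[(i)] Let $\cS\subseteq\cM_d$ be a Hermitian subspace with $\dim\cS\leq N$, and let $T:\cS\to\cM_{d'}$ be Hermiticity-preserving and completely positive. Then either $T$ is extendible, or
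\[
R_T(\epsilon)\,=\,c\,\epsilon^{-p/q}\,(1+o(1))\qquad(\epsilon\to0)
\]
with $c>0$ and coprime positive integers $p,q$ satisfying
\begin{gather}
\lcm(2,p+q)\,\leq\,2^{(d-1)d'}~,\qquad p+q\,\leq\,2^{Nd'^2-1}~,\label{eq:height}\\
p/q\,\leq\,2^{\min\{d,N\}-1}-1~.\label{eq:top}
\end{gather}
\item[(ii)] If coprime positive integers $p,q$ satisfy $\lcm(2,p+q)\leq2^{d-1}$ and $p+q\leq2^{N-1}$, then there are $\cS$ and $T$ as in (i) with $\alpha(T)=p/q$.
\end{itemize}
Thus (\ref{eq:height}) is necessary and sufficient for $d'=1$, and for $d,N\geq2$ the bound (\ref{eq:top}) is attained for every $d'$.
\end{theorem}

\begin{proof}
Write $s:=p+q$ and $\gamma:=q/s$. In lowest terms, $\gamma$ has denominator $s$ and $2\gamma$ has denominator $\lcm(2,s)/2$.

{\it(i)} Let $T$ be non-extendible, with $\alpha(T)=p/q$ in (\ref{eq:alpha}), so that $\gamma=\gamma(T)$. Take $A_0$ from Proposition \ref{prop:necessary}. As $2\gamma$ is a sum of two elements of $A_0$, Lemma \ref{lem:mediated}{\it(a)} bounds its denominator by $2^{|A_0|-2}\leq2^{(d-1)d'-1}$. The set $A_0\cup\{\gamma\}$ is mediated too, so $s\leq2^{Nd'^2-1}$. This proves (\ref{eq:height}). For $d'=1$ it gives $s\leq2^{\min\{d,N\}-1}$ and hence (\ref{eq:top}). Proposition \ref{prop:uniform} transfers (\ref{eq:top}) to all $d'$.

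{\it(ii)} A functional $f$ and the map $f(\cdot)\ii_{d'}$ have the same cost: approximations are converted into each other by multiplying with $\ii_{d'}$ and by taking a diagonal entry. So let $d'=1$.

If $s$ is odd, then $s\leq2^m$ with $m:=\min\{d-2,N-1\}$. By Lemma \ref{lem:mediated}{\it(b)}, $\gamma$ lies in a mediated set $A$ with $|A|\leq m+2\leq d$. Proposition \ref{prop:realize} yields a functional with exponent $1/\gamma-1=p/q$ on a subspace of $\cM_{|A|}$ of dimension $|A|-1\leq N$.

If $s$ is even, then $s/2\leq2^m$ with $m:=\min\{d,N\}-2$. Put $x:=2\gamma$ if $\gamma\leq1/2$, and $x:=2\gamma-1$ otherwise. This number has denominator $s/2$, so it lies in a mediated set $A$ with $|A|\leq\min\{d,N\}$. Now $\gamma$ is the midpoint of $0$ and $x$, or of $x$ and $1$. Proposition \ref{prop:realize} yields the required functional on a subspace of $\cM_{|A|}$ of dimension at most $|A|$.
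\end{proof}

\begin{example}[Small dimensions]
For $d'=1$ and unrestricted $N$, the nonzero cost exponents are
\[
d=2:~~1~;\qquad d=3:~~\tfrac13,\,1,\,3~;\qquad d=4:~~\tfrac17,\,\tfrac15,\,\tfrac13,\,\tfrac12,\,\tfrac35,\,1,\,\tfrac53,\,2,\,3,\,5,\,7~.
\]
\end{example}

\begin{example}[A qubit map]
Examples 2 and 3 of \cite{HJRW} concern the map $T:\ket0\bra0\mapsto\ket0\bra0$, $\sigma_x\mapsto\sigma_z$. The functional $\bra1T(\cdot)\ket1$ is not extendible, because a positive functional on $\cM_2$ that vanishes on $\ket0\bra0$ also vanishes on $\sigma_x$. Its exponent is therefore $1$, which gives $\alpha(T)\geq1$. By (\ref{eq:top}), $\alpha(T)=1$. The approximations written down in \cite{HJRW} have norm inversely proportional to their error, and so are of optimal order.
\end{example}

\section{Variations of the cost problem}\label{sec:variations}

\subsection{Large output dimension}

By (\ref{eq:height}), a nonzero cost exponent is at least $1/(2^{(d-1)d'}-1)$. In contrast to the upper bound (\ref{eq:top}), this lower bound has to depend on $d'$.

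\begin{proposition}[Slowly diverging cost]\label{prop:slow}
Let $d\geq3$, $d'\geq1$ and $m:=(d-2)d'+1$. There are $\cS\subseteq\cM_d$ and an admissible $T:\cS\to\cM_{d'}$ with $\alpha(T)=1/(2^m-1)$. Hence $(d-1)d'$ in (\ref{eq:height}) cannot be replaced by a number smaller than $(d-2)d'+1$.
\end{proposition}

\begin{proof}
Put $k:=d-2$, label a basis of $\C^d$ by $0,\dots,k,z$, and let
\[
\cS\,:=\,\{X\in\cM_d~|~X_{zz}=0,~~X_{jj}=X_{j-1,z}=X_{z,j-1}\text{ for }1\leq j\leq k\}~.
\]
This is a chain of the kind used in Sturm's example \cite{Stu}; the map will join $d'$ copies of it in series. The space $\cL=(\cS\otimes\cM_{d'})_h$ consists of the Hermitian block matrices whose $d'\times d'$ blocks obey the same equations. Define $T$ by
\[
\tau_T(B)\,:=\,\sum_{i=1}^{d'-1}\bra{w_i}B\ket{w_i}-{\rm Re}\,\bra{k,d'}B\ket{z,d'}~,\qquad\ket{w_i}:=\ket{k,i}-\ket{0,i+1}~,
\]
for $B\in\cL$. For $0\leq j\leq k$ and $1\leq i\leq d'$ let $\ell(j,i):=k(i-1)+j$. Note that $\ell(k,i)=\ell(0,i+1)$ and $\ell(k,d')=m-1$.

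Let $B\in\cK_\delta(\cL)$ with $\tau_T(B)\leq0$, and write $\ii+B/\delta$ as the Gram matrix of vectors $g_{j,i}$ and $g_{z,i}$. The equations of $\cS$ and the bound $B\leq\ii$ give
\[
\|g_{z,i}\|=1~,\qquad\|g_{0,1}\|^2\leq2/\delta~,\qquad\|g_{j,i}\|^2\leq1+\|g_{j-1,i}\|\quad(1\leq j\leq k)~.
\]
With $\xi:=1+\|g_{k,d'}\|$, the definition of $\tau_T$ gives
\begin{equation}\label{eq:link}
\sum_{i<d'}\|g_{k,i}-g_{0,i+1}\|^2-\tau_T(B)/\delta\,\leq\,2(d'-1)+\|g_{k,d'}\|\,\leq\,2d'\xi~.
\end{equation}
In particular $\|g_{0,i+1}\|\leq\|g_{k,i}\|+(2d'\xi)^{1/2}$. Using $\xi\geq1$, induction along $(0,1),\dots,(k,1),(0,2),\dots,(k,d')$ shows
\[
\|g_{j,i}\|\,\leq\,c\,\big(\delta^{-2^{-\ell(j,i)-1}}+\xi^{1/2}\big)~.
\]
At the last index this reads $\xi\leq1+c(\delta^{-2^{-m}}+\xi^{1/2})$, so $\xi\leq c\,\delta^{-2^{-m}}$. By (\ref{eq:link}), $-\tau_T\leq c\,\delta^{1-2^{-m}}$ on $\cK_\delta(\cL)$. Letting $\delta\to0$ and using (F1), we see that $T$ is admissible.

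For the reverse inequality take orthonormal vectors $e_0,\dots,e_{m-1}$ and set
\[
g_{j,i}:=\delta^{-2^{-\ell(j,i)-1}}e_{\ell(j,i)}\quad(0\leq j\leq k)~,\qquad g_{z,i}:=\sum_{j=0}^{k-1}e_{\ell(j,i)}~,
\]
adding the further term $e_{m-1}$ to $g_{z,d'}$. Let $B$ be $\delta$ times the Gram matrix of these vectors, with the $zz$-block replaced by zero. For $1\leq j\leq k$, the blocks $B_{jj}$, $B_{j-1,z}$ and $B_{z,j-1}$ are all diagonal with entries $\delta^{1-2^{-\ell(j,i)}}$, so $B\in\cL$. The deleted block was diagonal with entries at most $(k+1)\delta$, and all entries of $B$ lie in $[0,1]$. Thus $B/(dd')\in\cK_\delta(\cL)$. Since $g_{k,i}=g_{0,i+1}$, we have $-\tau_T(B)=\delta^{1-2^{-m}}$. Proposition \ref{prop:dual} gives $\gamma(T)=1-2^{-m}$, as claimed.
\end{proof}

\subsection{The most expensive map on a subspace}

We turn to question {\it(Q2)}. Write $\gamma(\cS):=1/(1+\alpha(\cS))$, and define the finite set
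\[
\Gamma_d\,:=\,\{1\}\cup\big\{b/2~\big|~A\text{ mediated},~|A|\leq d,~b\in A,~0<b\leq2\min(A\setminus\{0\})\big\}~.
\]

\begin{theorem}[Cost exponents of subspaces]\label{th:subspace}
As $\cS$ ranges over the Hermitian subspaces of $\cM_d$, the number $\gamma(\cS)$ takes exactly the values in $\Gamma_d$. In particular, either $\alpha(\cS)=0$ or $\alpha(\cS)\geq1$. Every fraction $p/q\geq1$ occurs as $\alpha(\cS)$ once $d\geq\lceil\log_2p\rceil+3$.
\end{theorem}

\begin{proof}
Suppose $\gamma:=\gamma(\cS)<1$. By Proposition \ref{prop:uniform}, $\gamma=\gamma(f)$ for a functional $f$ that vanishes on the positive elements of $\cS$. We use the objects from the proof of Proposition \ref{prop:necessary} for $T=f$, and show that every nonzero $a\in A_0$ satisfies $a\geq\gamma$.

Take a unit vector $\ket v\in\C^d$ in the range of $\Pi_a$. If $X\in\cS$ and $0\leq X\leq\ii$, then $X\oplus0\in\cK_\delta(\cL')$ for all $\delta$. So (\ref{eq:structure}) gives $\bra vX\ket v\leq c\delta^a$, and hence $\bra vX\ket v=0$. The functional $g:=-\bra v\cdot\ket v$ on $\cS$ is therefore admissible. The second inequality in (\ref{eq:structure}) gives $h_g(\delta)+\delta\geq c^{-1}\delta^a$. Thus $a\geq\gamma(g)\geq\gamma$ by Propositions \ref{prop:dual} and \ref{prop:uniform}.

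Now $\gamma=(b'+b)/2$ with $b'<b$ in $A_0$. As $b'<\gamma$, we must have $b'=0$, and so $\gamma=b/2\in\Gamma_d$. Conversely, $\gamma(\cM_d)=1$. Every other element $b/2$ of $\Gamma_d$ is realized by Proposition \ref{prop:realize} with $\gamma=b/2$, because then $\min I=\gamma$.

For the last claim let $\gamma:=q/(p+q)$. Take a mediated set $A'\ni q/p$ with $|A'|\leq\lceil\log_2p\rceil+2$. The set $A:=\{0\}\cup(\gamma+(1-\gamma)A')$ contains $b=2\gamma$, and is therefore mediated. Its least nonzero element is $\gamma$, so $\gamma\in\Gamma_{|A|}$.
\end{proof}

\subsection{Error bounds for linear matrix inequalities}

The same list answers a question about stability: how far can an almost positive solution of a linear system be from a positive one? The Choi matrices of the quantum channels with prescribed inputs and outputs form a solution set of this kind. Sturm's theorem bounds the optimal H\"older exponent from below by $2^{-(d-1)}$. We can now say exactly which values it takes.

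\begin{corollary}[All optimal H\"older exponents]\label{cor:holder}
Let $\cA$ be an affine space of Hermitian $d\times d$ matrices whose set $\cF$ of positive elements is nonempty, and let $\cS$ be the complex span of $\cA$. For every sufficiently large $r$,
\[
\delta+\max\big\{\dist(X,\cF)~\big|~X\in\cA,~X\geq-\delta\ii,~\|X\|\leq r\big\}\,\asymp\,\delta^{\gamma(\cS)}~.
\]
The exponents that occur are exactly the elements of $\Gamma_d$. The same holds for real symmetric matrices.
\end{corollary}

\begin{proof}
Put $\gamma:=\gamma(\cS)$, let $\cS_+$ be the set of positive elements of $\cS$, and use the notation of Proposition \ref{prop:uniform} and its proof. Write $\phi(X):=\sum_j|f_j(X)|$. By Proposition \ref{prop:dual}, the maximum of $\delta+\phi$ over $\cK_\delta(\cS_h)$ is $\asymp\delta^\gamma$. For $X\in\cK_\delta(\cS_h)$, the matrix $X':=X-\sum_jf_j(X)X_j\in\cS_0$ is thus within $c\delta^\gamma$ of $X$. Hence $X'=PX'P\geq-c\delta^\gamma P$, and $X'+c\lambda\delta^\gamma\rho\in\cS_+$. So $\dist(X,\cS_+)\leq c\delta^\gamma$. On the other hand, $\dist(X,\cS_+)\geq c^{-1}\phi(X)$ on all of $\cS_h$, as the $f_j$ vanish on $\cS_+$. If $0\in\cA$, then $\cA=\cS_h$, and the claim follows for every $r\geq1$ by scaling.

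Otherwise $\cA=\{X\in\cS_h\,|\,t(X)=1\}$ for a linear functional $t$. Each $X$ in the maximum is within $O(\delta^\gamma)$ of some $X''\in\cS_+$. Then $t(X'')=1+O(\delta^\gamma)$, and $X''/t(X'')\in\cF$ gives the upper bound. For the lower bound fix $X_*\in\cF$, and $\eta\in(0,1/2]$ with $\eta|t|\leq1/2$ on the unit ball. For $X\in\cK_\delta(\cS_h)$, the matrix $Y:=(X_*+\eta X)/(1+\eta t(X))\in\cA$ satisfies
\[
Y\geq-\delta\ii~,\qquad\|Y\|\leq2\|X_*\|+1~,\qquad\phi(Y)\geq\eta\,\phi(X)/2~.
\]
This gives the lower bound for $r\geq2\|X_*\|+1$. The list of exponents follows from Theorem \ref{th:subspace}, as the examples in Proposition \ref{prop:realize} are real and $\cA=\mathbb R\ii$ has exponent $1$.
\end{proof}

\begin{example}[Inequalities of size four]
The mediated sets with at most four elements are $\{0,1\}$, $\{0,\frac12,1\}$, $\{0,\frac14,\frac12,1\}$, $\{0,\frac12,\frac34,1\}$ and $\{0,\frac13,\frac23,1\}$. The optimal H\"older exponents of $4\times4$ linear matrix inequalities are therefore exactly
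\[
1,\quad\tfrac12,\quad\tfrac38,\quad\tfrac13,\quad\tfrac14,\quad\tfrac16,\quad\tfrac18~.
\]
\end{example}

\appendix

\section{Mediated sets in Lemma \ref{lem:mediated}}\label{app:mediated}

Both arguments follow Wang \cite{Wan}, who builds on \cite{Rez} for the first and traces the idea of the second to \cite{MVYK}.

{\it(a)} Let $m:=|A|-2$, which we may assume to be positive. For each $a\in A\cap(0,1)$ choose $a^-<a^+$ in $A$ with $2a=a^-+a^+$. For the vector $x$ of these $m$ points, the equations read $(2\ii-J)x=y$, where $y$ is an integer vector and $J$ has entries in $\{0,1\}$. The matrix $J/2$ describes the random walk that jumps from $a$ to $a^\pm$ with equal probabilities and is stopped at $0$ and $1$. From any point, at most $m$ downward jumps lead to $0$. So the row sums of $(J/2)^m$ are at most $1-2^{-m}$, and $J/2$ has spectral radius less than $1$. Consequently the integer
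\[
\det(2\ii-J)\,=\,2^m\exp\Big(-\sum_{k\geq1}\tfrac1k\tr[(J/2)^k]\Big)
\]
lies in $(0,2^m]$. By Cramer's rule it is a common denominator.

{\it(b)} We may assume $x=u/s\in(0,1)$ with $s\leq2^m$. Start from a list of $u$ ones, $s-u$ zeros and $2^m-s$ copies of $x$. It has length $2^m$, mean $x$, and at most three distinct values.

In such a list of even length, either none or two of the values have odd multiplicity. In the first case, pair every entry with an equal one. In the second case, call the two values $v,w$, where $v$ occurs at most as often as $w$. Pair each copy of $v$ with a copy of $w$, record the midpoint $(v+w)/2$, and pair each remaining entry with an equal one. Replacing all pairs by their means gives a list of half the length, again with mean $x$ and at most three distinct values.

After $m$ steps only $x$ is left, and at most $m$ midpoints have been recorded. At the step where the list first becomes constant, its set of values changes. So a midpoint is recorded at that step, and it equals $x$. Every value that ever occurs is therefore $0$, $1$ or a recorded midpoint, and these numbers form the required mediated set.

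\end{document}
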